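\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\bT}{\mathbf T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title{On the size of maximal families with a given matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zakharov proved that a maximal $n$-uniform family with matching number $1$ has at most $e^{-n^{1/2+o(1)}}n^n$ members. We extend this to every matching number $s$ and give a nearly matching construction. For $s\le e^{n/200}$ the maximum size lies between $e^{-(1+\sqrt{n/s})\log^{O(1)}n}(sn)^{n-1}$ and $Ce^{-c\sqrt{n/s}}(sn)^{n-1}$. We also sharpen Zakharov's inequality for minimal covers and extend it to arbitrary uniform families. For $\lambda$-intersecting families with covering number $\tau\le e^\lambda$, the resulting exponent is optimal up to a constant factor.
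\end{abstract}

\section{Introduction}

All families in this paper are finite. A \emph{matching} is a collection of pairwise disjoint sets, and $\nu(\F)$ is the largest size of a matching in a family $\F$. A \emph{cover} of $\F$ is a set meeting all its members, and $\tau(\F)$ is the smallest size of a cover. An $n$-uniform family is \emph{maximal} if adding any further $n$-element set, which may use new points, increases its matching number. Let $m(n,s)$ be the largest size of a maximal $n$-uniform family with matching number $s$.

For $s=1$ these are the maximal intersecting families of Erd\H os and Lov\'asz \cite{EL}, who proved $m(n,1)\le n^n$. Frankl, Ota and Tokushige \cite{FOT} found examples of size about $(n/2)^n$ and conjectured that the upper bound can be improved by an exponential factor. Tuza \cite{Tu} saved a constant factor. After further work, Frankl \cite{F} saved $e^{-cn^{1/4}}$, and Zakharov \cite{Za} showed that
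\begin{equation}\label{zak}
m(n,1)\le e^{-n^{1/2+o(1)}}n^n.
\end{equation}
Frankl, Wang, Yang and Zhang \cite{FWYZ} recently disproved the conjecture by showing that
\begin{equation}\label{fwyz}
m(n,1)\ge e^{-50\sqrt{n\log n}}\,n^n\qquad\text{for }n>e^{32}.
\end{equation}

For general $s$, Lov\'asz \cite{Lo} proved $m(n,s)\le(sn)^n$, while the complete hypergraph on $sn+n-1$ points gives $m(n,s)\ge(sn)^n/n!$. See \cite{Fres,FW} for further results, mainly for $n=3$. Our first theorem extends \eqref{zak} to all matching numbers and shows that the extension is nearly tight.

\begin{theorem}\label{size}
There are absolute constants $c,C>0$ such that for all $n>10$ and $s\ge1$,
\[
e^{-C\sqrt{n/s}\,\log^2n-C\log^4n}\,(sn)^{n-1}\le m(n,s)\le Ce^{-c\sqrt{n/s}}\,(sn)^{n-1}+(0.99\,sn)^n .
\]
\end{theorem}

The last term is negligible when $n\to\infty$ and $s\le e^{n/200}$. In particular, for fixed $\varepsilon>0$,
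\[
m(n,s)=\begin{cases}
e^{-(n/s)^{1/2+o(1)}}(sn)^n&\text{if }s\le n^{1-\varepsilon},\\
(sn)^{n-1+o(1)}&\text{if }\log s/\log^4n\to\infty\text{ and }s\le e^{n/200}.
\end{cases}
\]

As in \cite{Za}, the upper bound comes from a weighted count of minimal covers. For an $n$-uniform family $\A$ put
\[
c_n(\A)=\sum_T n^{-|T|},
\]
where $T$ runs over all inclusion-minimal covers of $\A$. One always has $c_n(\A)\le1$, see \cite{Tu}. The main result of \cite{Za} says that if $\A$ is intersecting and $n>n_0(\varepsilon)$, then the covers of size at most $n$ contribute at most $\exp(1-\tau(\A)^{1.5-\varepsilon}/n)$ to this sum. We remove the $\varepsilon$, the restriction on the covers and the assumption that $\A$ is intersecting. We also obtain a stronger bound when $\A$ is \emph{$\lambda$-intersecting}, that is, when any two members share at least $\lambda\ge1$ points.

\begin{theorem}\label{weight}
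There is an absolute constant $c>0$ such that the following holds for every $n$-uniform family $\A$ with covering number $\tau\ge2$ and matching number $\nu$.
\begin{enumerate}
\item[(i)] If $\A$ is $\lambda$-intersecting, then $c_n(\A)\le\exp\big(-c\,\tau\max\{\lambda,\sqrt{\lambda\tau}\}/n\big)$.
\item[(ii)] If $\tau\ge2\nu$, then $c_n(\A)\le\exp\big(-c\,\tau\sqrt{\tau/\nu}\,/n\big)$.
\end{enumerate}
\end{theorem}

The next proposition shows that the exponent in (i) has the right order whenever $\lambda\ge\log\tau$ and $n\ge C(\tau+\lambda)$.

\begin{prop}\label{sharp}
There is an absolute constant $C$ with the following property. Let $t\ge2$, $\lambda\ge1$ and $n\ge C(t+\lambda)$ be integers, and put $\mu=\lambda+\log t$. Then some $n$-uniform $\lambda$-intersecting family $\A$ has $\tau(\A)=t$ and
\[
c_n(\A)\ge\exp\big(-Ct\max\{\mu,\sqrt{\mu t}\}/n\big).
\]
\end{prop}

We now describe how Theorem \ref{size} is proved. Following \cite{Fres}, call an $n$-uniform family with matching number $s$ \emph{resilient} if every set of at most $n-1$ points is avoided by some matching of size $s$. A maximal family is resilient: complete the given set to an $n$-set with new points and try to add it. Conversely, a resilient family stays resilient when sets are added without raising $\nu$. By Lov\'asz's bound, reproved in \eqref{deg} below, it therefore lies in a maximal family. So $m(n,s)$ is also the largest size of a resilient family.

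\paragraph{The factor $e^{-c\sqrt{n/s}}$.} The unions of the maximum matchings of a resilient family $\F$ form an $sn$-uniform $s$-intersecting family with covering number $n$. The members of $\F$ are minimal covers of it, so Theorem \ref{weight}(i) applies. The proof of that theorem keeps several ideas of \cite{F,Za}: induction on the family, the dichotomy between small and large intersections, and subfamilies of bounded degree. A minimal counterexample has a very well spread random cover. We use this to choose greedily a subfamily of maximum degree $2$, which makes the Spread Lemma of \cite{ALWZ} and the moment estimates of \cite{Za} unnecessary.

\paragraph{The factor $1/(sn)$.} This comes from a structural fact, which we prove by combining the spread approximation of Kupavskii and Zakharov \cite{KZ} with an exchange argument.

\begin{theorem}\label{structure}
Let $n>10$. Every resilient $n$-uniform family with matching number $s$ can be made intersecting by deleting at most $(0.99\,sn)^n$ sets.
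\end{theorem}

\paragraph{The construction.} We build a family in which every matching of size $s$ covers one of $n-1$ disjoint kernels, each of size almost $sn$. Then we add all transversals of the kernels, extended by one common point. As in \cite{FWYZ}, two sets are made to intersect either because both contain a majority of a small test set, or because one contains a point of a block belonging to the other. Three more ingredients are needed for $s\ge2$. A cyclic order forces all sets of a maximum matching to use the same kernel. Counters allow a set that has to avoid many deleted points to pass kernel points on to its neighbours, so the cost of the deletions is shared among all $s$ sets. Finally, each freely chosen point of a set is recorded twice in binary inside the set, which gives resilience against a full $n-1$ deletions.

\medskip
Section \ref{sec2} contains the lemmas, Section \ref{sec3} the proofs of the results above, and Section \ref{sec4} some remarks. Logarithms are natural unless a base is shown.

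\section{Auxiliary results}\label{sec2}

\subsection{Spread covers}

Write $\A(\bar Z)$ for the family of members of $\A$ disjoint from $Z$. A random set $\bT$ is \emph{$L$-spread} if $\P(Z\subset\bT)\le L^{-|Z|}$ for every set $Z$. If a non-empty $n$-uniform family has an $(n-k)$-spread random cover $\bT$, then $k\ge0$, because $\E|\bT\cap A|\ge1$ for each member $A$.

\begin{lemma}\label{induct}
Let $\A$ be $n$-uniform with $\tau(\A)=\tau$, and let $0\le\kappa_1\le\dots\le\kappa_\tau<n$. Suppose that $k\ge\kappa_{\tau(\B)}$ whenever a non-empty $\B\subset\A$ has an $(n-k)$-spread random cover. Then
\[
c_n(\A)\le\prod_{j=1}^{\tau}(1-\kappa_j/n).
\]
In particular, $c_n(\A)\le1$ for every $n$-uniform $\A$.
\end{lemma}

\begin{proof}
Put $\Pi(t)=\prod_{1\le j\le t}(1-\kappa_j/n)$. We use induction on $|\A|$; the empty family has $c_n=1$. Suppose that $c_n(\A)>\Pi(\tau)$. Let $\bT$ take each minimal cover $T$ with probability $n^{-|T|}/c_n(\A)$.

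Let $Z$ be a non-empty subset of $\bigcup\A$. If a minimal cover $T$ contains $Z$, then $T\setminus Z$ is a minimal cover of $\A(\bar Z)$. This is a proper subfamily with covering number at least $\tau-|Z|$. By induction,
\[
\P(Z\subset\bT)\le n^{-|Z|}\frac{c_n(\A(\bar Z))}{c_n(\A)}<n^{-|Z|}\frac{\Pi(\tau-|Z|)}{\Pi(\tau)}\le(n-\kappa_\tau)^{-|Z|}.
\]
There are finitely many such $Z$, so $\bT$ is $(n-k)$-spread for some $k<\kappa_\tau$, a contradiction.
\end{proof}

\subsection{Families of maximum degree two}

\begin{lemma}\label{core}
Let $0\le k\le n/100$, and let $\A$ be a non-empty $n$-uniform family with an $(n-k)$-spread random cover $\bT$. Then there are distinct $A_1,\dots,A_r\in\A$ such that $P=\sum_{i<j}|A_i\cap A_j|$ satisfies
\[
r+P\ge\tau(\A)\qquad\text{and}\qquad P\le600kr.
\]
\end{lemma}

\begin{proof}
Put $\rho=1/(n-k)$.

\emph{Step 1: intersections are small or large.} Let $A,B\in\A$, $a=|A\cap B|$ and $b=n-a$. A cover contains a point of $A\cap B$, or a point of each of $A\setminus B$ and $B\setminus A$. So $1\le\rho a+\rho^2b^2$, which rearranges to $b(a-k)\le k(n-k)$. If $b\ge n/2$, this gives $a\le3k$. Otherwise $a-k\ge0.49n$, and so $b\le3k$. Call $A$ and $B$ \emph{close} if $b\le3k$.

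\emph{Step 2: each $A\in\A$ has a point $x(A)$ lying in all members close to $A$.} Otherwise, for each $x\in A$ choose a member $B_x\not\ni x$ close to $A$. If $\bT\cap A=\{x\}$, then $\bT$ meets $B_x\setminus A$. Hence
\[
\P(|\bT\cap A|=1)\le3kn\rho^2<0.04.
\]
But $|\bT\cap A|\ge1$ always and $\E|\bT\cap A|\le\rho n<1.02$, so this probability exceeds $0.98$.

\emph{Step 3: the greedy choice.} Given $A_1,\dots,A_r$, let $D$ be the set of points lying in at least two of them. If $D\cup\{x(A_1),\dots,x(A_r)\}$ is not a cover, choose $A_{r+1}\in\A$ disjoint from it. No point ever lies in three chosen sets, so $|D|=P$. No two chosen sets are close, so any two share at most $3k$ points. When the process stops, $r+P\ge\tau(\A)$.

\emph{Step 4: the bound on $P$.} First consider a subcollection of $r'$ chosen sets. Let $D'$ be the set of points lying in two of them, and put $d_i=|A_i\cap D'|$ for each member $A_i$ of the subcollection. We claim that
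\begin{equation}\label{overlap}
|D'|\le2kr'\qquad\text{if all }d_i\le0.06n.
\end{equation}
Put $u_i=\rho(n-d_i)=1+\rho(k-d_i)\ge0.94$. The set $Q=\bT\cap D'$ meets at most $2|Q|$ of the $r'$ sets, and $\bT$ contains a point of $A_i\setminus D'$ for each of the others. The union bound and $\sum d_i=2|D'|$ give
\[
1\le\sum_{Q\subset D'}\rho^{|Q|}\prod_{i:\,A_i\cap Q=\emptyset}u_i
\le\Big(1+\frac{\rho}{0.94^2}\Big)^{|D'|}\prod_iu_i
\le\exp\Big(\frac32\rho|D'|+\rho(kr'-2|D'|)\Big),
\]
which is \eqref{overlap}.

Now select each of $A_1,\dots,A_r$ independently with probability $1/100$. Discard every selected set that has more than $0.06n$ points in other selected sets. Suppose that $A_i$ and $A_j$ are selected. Then $A_i$ is discarded only if more than $0.03n$ of its points lie in the remaining selected sets. By Markov's inequality this has probability at most $1/3$. So each pair is kept with probability at least $10^{-4}/3$. Taking expectations in \eqref{overlap} gives $10^{-4}P/3\le2kr/100$.
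\end{proof}

\subsection{Rows and columns}

This subsection provides the test sets for both constructions. The elements of $[t]\times\{0,1\}$ are called \emph{roles}.

\begin{lemma}\label{grid}
There is an absolute constant $C_0$ such that the following holds for integers $t\ge2$, $p,q\ge128$ and $w\ge C_0\log(tpq)$. In $Y=[w]\times\Z_p\times\Z_q$ there are sets $U_\alpha$ of size $wq$ and $V_\alpha$ of size $wp$, indexed by the roles, with these properties.
\begin{enumerate}
\item[(i)] $|U_\alpha\cap V_\gamma|=w$ for all $\alpha,\gamma$, and $U_{i,0}\cap U_{i,1}=V_{i,0}\cap V_{i,1}=\emptyset$ for all $i$.
\item[(ii)] If $D\subset U_\alpha$ and $|D|\le|U_\alpha|/5$, then $|D\cap V_\gamma|\le w/3$ for all but at most $2000q$ roles $\gamma$. The same holds with $U,V$ interchanged and $p$ in place of $q$.
\item[(iii)] Let $X\subset Y$ with $|X|\le|Y|/1000$. For all but at most $|X|$ values of $i$, the set $X$ contains at most a tenth of each of $U_{i,0},U_{i,1},V_{i,0},V_{i,1}$.
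\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f_1,\dots,f_t:[w]\to\Z_p$ uniformly and independently. Call $i$ \emph{bad} for $D\subset[w]\times\Z_p$ if the graph of $f_i$ has more than $|D|/p+w/30$ points in $D$. By Hoeffding's inequality this has probability at most $e^{-w/450}$.

If $C_0$ is large, then $t,wp\le e^{w/1000}$. So for each $l$ there are at most $e^{wl/1000}$ sets $D$ with $\min\{|D|,1000p\}=l$. The probability that some $D$ has more than $\min\{|D|,1000p\}$ bad indices is therefore at most
\[
\sum_{l\ge0}e^{wl/1000}\big(te^{-w/450}\big)^{l+1}\le\sum_{l\ge0}e^{-w(l+1)/4500}<1.
\]
Fix $f_1,\dots,f_t$ for which there is no such $D$. Choose $h_1,\dots,h_t:[w]\to\Z_q$ in the same way, and put
\[
U_{i,e}=\{(j,x,y):x=f_i(j)+e\},\qquad V_{i,e}=\{(j,x,y):y=h_i(j)+e\}.
\]
Property (i) is clear. For (ii), project $D$ to the coordinates $(j,y)$ and consider the two shifts corresponding to $e=0,1$. Each has at most $1000q$ bad indices, and $w/5+w/30<w/3$.

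For (iii), call a row $\{j\}\times\{x\}\times\Z_q$ \emph{heavy} if it has more than $q/30$ points in $X$. The number of heavy rows is at most $30|X|/q\le\min\{wp/30,|X|/4\}$. So, for each $e$ and all but at most $|X|/4$ values of $i$, at most $2w/30$ of the $w$ rows forming $U_{i,e}$ are heavy. For these $i$ we have $|X\cap U_{i,e}|\le wq/10$. The same argument applies to the sets $V_{i,e}$.
\end{proof}

Using all scales $q$ at once, we can make the cost of avoiding a set $X$ grow linearly with $|X|$.

\begin{lemma}\label{scales}
There is an absolute constant $C_1\ge1$ such that the following holds for large $n$ and integers $2\le t\le n$, $128\le p\le n$. There are a set $Y$ with $|Y|\le n^3$ and upward closed families $\RR(\alpha,\gamma)\subset2^Y$, indexed by ordered pairs of roles, with these properties.
\begin{enumerate}
\item[(a)] Every member of $\RR(\alpha,\gamma)$ meets every member of $\RR(\gamma,\alpha)$.
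\item[(b)] Let $X\subset Y$ with $|X|\le n$. For all but at most $|X|$ values of $i$ there are disjoint $H_0,H_1\subset Y\setminus X$ such that, for $e=0,1$,
\[
|H_e|+\big|\{\gamma:H_e\notin\RR((i,e),\gamma)\}\big|\le C_1\big(p\log^2n+|X|/p\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=\lceil3C_0\log n\rceil$. For each power of two $q\in[128,n]$ take $Y^q,U^q_\alpha,V^q_\alpha$ from Lemma \ref{grid}, and let $Y$ be the disjoint union of the sets $Y^q$. Put $H$ in $\RR(\alpha,\gamma)$ if there is $q$ such that $H$ contains more than half of $U^q_\alpha\cap V^q_\gamma$, and more than half of $V^{q'}_\alpha\cap U^{q'}_\gamma$ for every $q'\ge q$.

Let $H\in\RR(\alpha,\gamma)$ and $H'\in\RR(\gamma,\alpha)$ have witnesses $q$ and $q'$, say with $q\ge q'$. Then both contain more than half of $U^q_\alpha\cap V^q_\gamma$. This proves (a).

For (b), take the least $q$ with $|X|\le|Y^q|/1000$, so that $wq\le128w+2000|X|/p$. Apply Lemma \ref{grid}(iii) to $X\cap Y^{q'}$ for every $q'\ge q$. In total this excludes at most $|X|$ values of $i$. For any other $i$ put
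\[
W_e=U^q_{i,e}\cup\bigcup_{q'\ge q}V^{q'}_{i,e},\qquad H_e=W_e\setminus(X\cup W_{1-e}).
\]
Each set in the union defining $W_e$ loses at most a fraction $1/10+1/128<1/5$ of its points. By Lemma \ref{grid}(ii), $H_e\in\RR((i,e),\gamma)$ for all but at most $2000(q+p\log_2n)$ roles $\gamma$. Also $|H_e|\le wq+wp\log_2n$, and (b) follows.
\end{proof}

\subsection{Two disjoint covers}

The last lemma finds small covers outside a set $S$, even if $S$ contains all but two points of a member of the family.

\begin{lemma}\label{two}
Let $\EE$ be an $n$-uniform family and let $R,\ell\ge1$. Suppose we are given $n-R$ disjoint sets of size at most $4$, called \emph{cells}. Suppose that each $E\in\EE$ has exactly one point in every cell, and that its other points are labelled $z_1(E),\dots,z_R(E)$. Suppose also that each $r\in[R]$ has two \emph{tracks}, where the $2R$ tracks are disjoint collections of $\ell$ cells each, and that $z_r(E)$ is determined by the points of $E$ in either track of $r$.

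Then for every set $S$ with $|S|\le n-2$ there are disjoint covers $Q,Q'$ of $\EE$, each of size at most $6\ell$, that avoid $S$. Each has at most one point outside the cells. Such a point has the form $z_r(E)$, and for $Q'$ it has this form with $r<R$.
\end{lemma}

\begin{proof}
Let $u$ cells be disjoint from $S$, and let $d$ cells contain at least two points of $S$. Every cell is a cover, so we may assume that $u\le1$. The set $S_0$ of points of $S$ outside the cells satisfies
\[
|S_0|\le(n-2)-(n-R-u+d)=R-d-2+u.
\]
Call $r$ \emph{clean} if no cell in its tracks has two points of $S$. At least $R-d$ indices are clean. Call a track \emph{exact} if each of its cells has exactly one point of $S$.

Let $Z\supset S_0$ be a set of points outside the cells, and suppose we are given one exact track for each of more than $|Z|$ indices $r$. We describe a cover that avoids $S\cup Z$. Let $Q_r$ consist of the at most $3\ell$ points outside $S$ in the given track of $r$. If some $Q_r$ is a cover, take it. Otherwise, for each $r$, all members $E$ missing $Q_r$ agree on this track, so they have a common value $y_r=z_r(E)$. If some $y_r\notin Z$, take $Q_r\cup\{y_r\}$. If not, then $y_r=y_{r'}$ for some $r\ne r'$. In that case $Q_r\cup Q_{r'}$ is a cover, because $z_r(E)\ne z_{r'}(E)$ for every $E$.

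If $u=1$, let $Q'$ be the cell disjoint from $S$. Every clean index has an exact track, and the procedure with $Z=S_0$ gives $Q$.

If $u=0$, both tracks of every clean index are exact. Obtain $Q'$ from the first tracks of the clean indices $r<R$, with $Z=S_0$. Then add to $Z$ the point of $Q'$ outside the cells, if there is one. Obtain $Q$ from the second tracks of all clean indices.
\end{proof}

\section{Proofs of the main results}\label{sec3}

\subsection{Proof of Theorem \ref{weight} and Proposition \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{weight}]
For (i) put $\kappa_1=0$ and $\kappa_j=10^{-4}\max\{\lambda,\sqrt{\lambda j}\}$ for $j\ge2$. For (ii) put $\kappa_j=10^{-4}\max\{0,\sqrt{j/\nu}-1\}$. Since $\lambda\le n$ and $\tau\le\nu n$, we have $\kappa_\tau\le n/100$ in both cases.

We check the hypothesis of Lemma \ref{induct}. Let a non-empty $\B\subset\A$ with $\tau(\B)=t$ have an $(n-k)$-spread random cover. We may assume that $k\le n/100$ and $t\ge2$. Take $r$ and $P$ from Lemma \ref{core}. Then $r\ge2$ and $t\le r(1+600k)$.

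In case (i) we have $P\ge\lambda\binom r2$, so $\lambda(r-1)\le1200k$. Thus $1\le\lambda\le1200k$ and $r\le2400k/\lambda$. Hence $t\le1800kr\le5\cdot10^6k^2/\lambda$, and $k\ge\kappa_t$.

In case (ii), Tur\'an's theorem shows that at least $r(r/\nu-1)/2$ pairs $A_i,A_j$ intersect. So $r\le\nu(1+1200k)$ and $t\le\nu(1+1200k)^2$. Again $k\ge\kappa_t$.

Lemma \ref{induct} now gives $c_n(\A)\le\exp(-\sum_{j\le\tau}\kappa_j/n)$. In both cases the terms with $j\ge3\tau/4$ suffice for the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $w=\lceil C'\mu\rceil$ for a large constant $C'$, and let $p=q=128+\lceil\sqrt{1000t/w}\,\rceil$. Lemma \ref{grid} applies, and $|Y|\ge1000t$. Write $U_i=U_{i,0}$ and $V_i=V_{i,0}$, and put
\[
a=2wp+4000p\lambda=O(\max\{\mu,\sqrt{\mu t}\})=O(t+\lambda).
\]
If $C$ is large, then $n\ge2a+t$. Take disjoint sets $K_1,\dots,K_t$ of size $n-a$ outside $Y$. Let $\A$ consist of the $n$-sets $E\subset Y\cup\bigcup_jK_j$ that contain some $K_i$ and satisfy, for every $j\ne i$, one of the following:
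\begin{itemize}
\item $|E\cap K_j|\ge\lambda$;
\item $E$ contains at least $2w/3$ points of each of $U_i\cap V_j$ and $V_i\cap U_j$.
\end{itemize}
Since $w\ge3\lambda$, this family is $\lambda$-intersecting.

Let $|S|<t$. By Lemma \ref{grid}(iii) there is $i$ such that $S$ misses $K_i$ and contains at most a tenth of each of $U_i$ and $V_i$. By Lemma \ref{grid}(ii), the set $K_i\cup((U_i\cup V_i)\setminus S)$ satisfies the second alternative for all but at most $4000p$ values of $j$. For each such $j\ne i$ add $\lambda$ points of $K_j\setminus S$. Then fill the set up to size $n$ with points of $\bigcup_jK_j\setminus S$. This gives a member of $\A$ avoiding $S$.

Hence $\tau(\A)=t$, and every transversal of $K_1,\dots,K_t$ is a minimal cover. So $c_n(\A)\ge(1-a/n)^t\ge e^{-2at/n}$.
\end{proof}

\subsection{Proof of Theorem \ref{structure} and the upper bound in Theorem \ref{size}}

Let $\F$ be a resilient $n$-uniform family with $\nu(\F)=s$, and put $N=sn$. Let $\M$ be the $N$-uniform family of unions of matchings of size $s$. Every member of $\F$ is a cover of $\M$, so $\M$ is $s$-intersecting. By resilience, $\tau(\M)=n$.

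Write $\F[Z]$ for the family of members containing $Z$. If $F\in\F[Z]$, then $F\setminus Z$ is a cover of $\M(\bar Z)$ of minimum size $n-|Z|$. Thus $|\F[Z]|\le N^{n-|Z|}c_N(\M(\bar Z))$. Lemma \ref{induct} and Theorem \ref{weight}(i) give
\begin{align}
|\F[Z]|&\le N^{n-|Z|}&&\text{for all }Z,\label{deg}\\
|\F[Z]|&\le N^{n-|Z|}e^{-c'\sqrt{n/s}}&&\text{if }|Z|\le2\text{ and }n>10,\label{deg2}
\end{align}
where $c'>0$ is an absolute constant.

\begin{proof}[Proof of Theorem \ref{structure}]
We may assume that $s\ge2$. Put $\theta=1.04$ and $\rho=\theta/N$. Start with $\G=\F$. While $\G$ is non-empty, take an inclusion-maximal set $S$ with $|\G[S]|\ge\rho^{|S|}|\G|$. If $|S|\ge n/2$, stop; by \eqref{deg} we then have
\[
|\G|\le\theta^{-n/2}N^n\le(0.99N)^n.
\]
Otherwise remove $\G[S]$ from $\G$ and call it a \emph{piece} with \emph{core} $S$. By maximality, a uniformly random member of this piece contains a given set $Z$ disjoint from $S$ with probability at most $\rho^{|Z|}$.

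It suffices to show that the cores of any two pieces, distinct or not, intersect. Suppose that the cores $S_1,S_2$ are disjoint. Let $F_1,F_2$ be independent uniformly random members of the two pieces. Since $|S_1\cup S_2|<n$, some matching $M$ of size $s$ avoids both cores. Let $W=\bigcup M$.

Each $F_i$ meets $W$, and $\E|F_i\cap W|\le\theta$. So $\P(|F_i\cap W|=1)\ge2-\theta$. For $G\in M$ put $a_i(G)=\P(F_i\cap W\subset G)$. Then $a_i(G)\le\theta/s$ and $\sum_Ga_i(G)\ge2-\theta$. Let $\Omega$ be the event that $F_1\cap W$ and $F_2\cap W$ lie in the same $G\in M$. Since $(\theta/s-a_1(G))(\theta/s-a_2(G))\ge0$,
\begin{equation}\label{omega}
\P(\Omega)=\sum_{G\in M}a_1(G)a_2(G)\ge\frac\theta s(4-3\theta)=0.88\,\frac\theta s.
\end{equation}

On $\Omega$ the sets $F_1,F_2$ have a common point $y$, since otherwise replacing $G$ by both of them would enlarge $M$. There are three possibilities.
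\begin{itemize}
\item $y\in W$. This has probability at most $N\rho^2$.
\item $y\notin W\cup S_1$. Condition on $F_2$, which determines $G$. Then $F_1$ contains a point of $G$ and a point of $F_2\setminus(W\cup S_1)$. This has probability at most $n^2\rho^2$.
\item $y\in S_1$. Condition on $F_1$. Then $F_2$ contains a point of $G$ and a point of $S_1$. This has probability at most $n^2\rho^2/2$.
\end{itemize}
Therefore
\[
\P(\Omega)\le\frac{\theta^2}s\Big(\frac1n+\frac3{2s}\Big)\le\frac\theta s\cdot1.04\Big(\frac1{11}+\frac34\Big)<0.88\,\frac\theta s,
\]
contradicting \eqref{omega}.
\end{proof}

Let $\I\subset\F$ be the intersecting family given by Theorem \ref{structure}. If its members have a common point, apply \eqref{deg2} to that point. Otherwise fix $F\in\I$, and for each $x\in F$ choose $F_x\in\I$ avoiding $x$. Every member of $\I$ contains one of the at most $n^2$ pairs $\{x,y\}$ with $x\in F$ and $y\in F_x$. In both cases
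\[
|\I|\le\max\{1,n/s\}\,e^{-c'\sqrt{n/s}}N^{n-1}=O\big(e^{-c'\sqrt{n/s}/2}N^{n-1}\big).
\]
This proves the upper bound in Theorem \ref{size}.

\subsection{Proof of the lower bound in Theorem \ref{size}}

For bounded $n$ the complete hypergraph suffices, and for $s=1$ we have \eqref{fwyz}. So let $s\ge2$ and let $n$ be large. Put
\begin{gather*}
t=n-1,\qquad \ell=\lceil4\log_2n\rceil,\qquad p=\Big\lceil\frac{\sqrt{n/s}}{\log n}+C_2\log n\Big\rceil,\\
R_0=\lceil3C_1p\log^2n\rceil,\qquad R_1=\lceil2C_1n/p\rceil,\qquad R=R_0+R_1,\\
b=n-2\ell-(2\ell+1)R.
\end{gather*}
If the constant $C_2$ is large enough, then $b\ge0.9n$.

\paragraph{Nodes and rivals.} A \emph{node} is a pair $(i,g)\in[t]\times[s]$; it has \emph{type} $i$ and \emph{position} $g$. Positions are arranged cyclically. The following pairs of nodes are called \emph{rivals}:
\begin{itemize}
\item $(i,g)$ and $(j,g)$ for $i\ne j$, playing the roles $(i,0)$ and $(j,0)$;
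\item $(i,g)$ and $(j,g+1)$ for $i>j$, playing the roles $(i,0)$ and $(j,1)$.
\end{itemize}
In both cases the pair is assigned to $Y_g$, where $Y_1,\dots,Y_s$ are disjoint copies of the set $Y$ from Lemma \ref{scales}. A node has exactly two rivals of each other type, one at its own position and one at an adjacent position.

\paragraph{The ground set.} A \emph{word} is a list of $\ell$ disjoint pairs of points, the points in each pair being marked $0$ and $1$. A set \emph{spells} a binary string of length $\ell$ in a word if it contains exactly the corresponding point of each pair. Besides $Y_1,\dots,Y_s$, the ground set consists of the following disjoint parts:
\begin{itemize}
\item for each node $(i,g)$, a \emph{block} $B_{i,g}$ of size $b$;
\item for each node $(i,g)$ and $r\in[R]$, a \emph{register}, made of two words and one dummy point;
\item for each node $(i,g)$ and $r\in[R_1]$, an ordered set $O_{i,g,r}$ of $2\ell+1$ points;
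\item for each type $i$ and $0\le g\le s$, a word $\Gamma_{i,g}$, called a \emph{counter}.
\end{itemize}
These points have type $i$ and position $g$ modulo $s$. The points of $Y_g$ have position $g$ and no type. At most $n^4\le2^\ell$ points have position within cyclic distance $3$ of a given $g$. For each $g$, give these points distinct binary \emph{names} of length $\ell$.

\paragraph{The sets.} We first define a family $\EE_{i,g}$ for each node. Choose integers $0\le\beta\le\beta'\le R_1$, with $\beta=0$ if $g=1$. Call register $r$ \emph{active} if $\beta<r\le\beta'$ or $r>R_1$. Choose distinct \emph{contents} $z_r$ for the active registers. Each $z_r$ is either the dummy point of its register, or a point not of type $i$ within distance $2$ of $g$; for $r=R$ we also allow distance $3$. The corresponding member of $\EE_{i,g}$ consists of
\begin{itemize}
\item the block $B_{i,g}$;
\item the points spelling $\beta'$ in binary in $\Gamma_{i,g}$, and those spelling the bitwise complement of $\beta$ in $\Gamma_{i,g-1}$;
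\item the sets $O_{i,g-1,r}$ for $r\le\beta$ and $O_{i,g,r}$ for $\beta'<r\le R_1$;
\item for each active $r$, the point $z_r$ and the points spelling its name in both words of register $r$.
\end{itemize}
This set has $b+2\ell+(2\ell+1)R=n$ points.

The family $\EE_{i,g}$ satisfies the hypothesis of Lemma \ref{two}. As cells take the single points of the block, the pairs of the two counters, and the pairs of the registers. For $r\le R_1$, enlarge the $j$-th pair of register $r$ by the $j$-th point of $O_{i,g,r}$ and, if $g>1$, the $j$-th point of $O_{i,g-1,r}$. For inactive $r$, let $z_r$ be the last point of the $O$-set that is used. The two words of register $r$ give the two tracks.

For a node $u$, let $\G_u$ consist of the sets $E\in\EE_u$ such that, for every rival $v$ of $u$,
\begin{equation}\label{valid}
E\text{ is a cover of }\EE_v\qquad\text{or}\qquad E\cap Y_g\in\RR(\alpha,\gamma).
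\end{equation}
Here $Y_g$ is the copy assigned to the pair, and $\alpha,\gamma$ are the roles of $u,v$. Put $\G=\bigcup_u\G_u$, and define the \emph{kernels}
\[
K_i=\bigcup_{g=1}^sB_{i,g}\ \cup\ \bigcup_{g=1}^{s-1}\bigcup_{r=1}^{R_1}O_{i,g,r}.
\]

\begin{prop}\label{rigid}
We have $\nu(\G)\le s$. The sets of any matching of size $s$ in $\G$ have a common type $i$, and their union contains $K_i$.
\end{prop}

\begin{proof}
Two sets of the same node share its block. Sets of rival nodes intersect, by \eqref{valid} and Lemma \ref{scales}(a). So a matching has at most one set at each position.

Suppose it has a set $E_g$ of type $i_g$ at every position $g$. Then $i_1\le i_2\le\dots\le i_s\le i_1$, so all types equal some $i$. For $g<s$, the sets $E_g$ and $E_{g+1}$ are disjoint in $\Gamma_{i,g}$. Hence the parameter $\beta'$ of $E_g$ equals the parameter $\beta$ of $E_{g+1}$; call it $\beta_g$. Now $O_{i,g,r}$ lies in $E_g$ if $r>\beta_g$, and in $E_{g+1}$ otherwise.
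\end{proof}

\begin{prop}\label{robust}
Every set $S$ with $|S|\le n-2$ is avoided by a matching of size $s$ in $\G$.
\end{prop}

\begin{proof}
Call a node $v$ \emph{exposed} if $|B_v\setminus S|\le1$. Since $b\ge0.9n$, at most one node is exposed. If there is none, put $S^+=S$. If $v$ is exposed, take the covers $Q,Q'$ of $\EE_v$ from Lemma \ref{two} and put $S^+=S\cup Q\cup Q'$; then $|S^+\setminus B_v|\le0.2n$. In both cases the block of each non-exposed node has at least two points outside $S^+$.

Let $X_g=S^+\cap Y_g$, so that $\sum_g|X_g|\le n$. Discard every type that has a point in $S^+$ or is exceptional in Lemma \ref{scales}(b) for some $X_g$. This discards at most $n-2$ types if no node is exposed, and at most $1+0.2n$ otherwise. So some type $i$ remains. Let $H_{g,0},H_{g,1}\subset Y_g\setminus X_g$ be the sets that Lemma \ref{scales}(b) gives for $i$.

For each position $g$ form a set $P_g$ as follows, reading the indices of $H$ and $X$ cyclically.
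\begin{itemize}
\item Start with $H_{g,0}\cup H_{g-1,1}$.
\item For each non-exposed rival $v'$ of $(i,g)$ for which this set fails the second alternative of \eqref{valid}, add a point of $B_{v'}\setminus S^+$. The node $v'$ has only two rivals of type $i$, so they can be given different points.
\item If $(i,g)$ is a rival of the exposed node, add $Q$ when the two nodes have the same position, and $Q'$ otherwise.
\end{itemize}
The sets $P_g$ are pairwise disjoint, avoid $S$, and contain no point of type $i$. Any superset of $P_g$ satisfies \eqref{valid} for all rivals of $(i,g)$.

All points of $P_g$ are within distance $2$ of $g$, except possibly one at distance $3$. Indeed, the cells of the exposed node are within distance $1$ of that node. A point of $Q$ outside the cells is within distance $3$ of it, and such a point of $Q'$ is within distance $2$ of it.

Put $\delta_g=\lfloor C_1(|X_g|+|X_{g-1}|)/p\rfloor$ and $\beta_g=\delta_1+\dots+\delta_g$, with $\beta_0=0$. Then $\beta_s\le R_1$ and
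\[
|P_g|\le2C_1p\log^2n+6\ell+1+\delta_g\le R_0+\delta_g.
\]
Let $E_g\in\EE_{i,g}$ have parameters $\beta_{g-1},\beta_g$, so that $R_0+\delta_g$ registers are active. As contents take the points of $P_g$, putting the point at distance $3$ (if any) in register $R$, and use dummy points for the rest. Then $E_g\in\G_{i,g}$. The parts of type $i$ of $E_1,\dots,E_s$ are pairwise disjoint because consecutive parameters agree, and they avoid $S$ by the choice of $i$. So $E_1,\dots,E_s$ is the required matching.
\end{proof}

Now take a new point $x_0$ and let
\[
\F=\G\cup\big\{\{x_0,x_1,\dots,x_t\}:x_i\in K_i\text{ for all }i\in[t]\big\}.
\]
A matching has at most one set through $x_0$. By Proposition \ref{rigid}, such a set meets the union of every matching of size $s$ in $\G$. Together with Proposition \ref{robust}, this gives $\nu(\F)=s$.

To check resilience, let $|S|=n-1$. If $x_0\in S$, apply Proposition \ref{robust} to $S\setminus\{x_0\}$. Otherwise pick $z\in S$, and take a matching $M\subset\G$ of size $s$ avoiding $S\setminus\{z\}$. Let $i$ be its type. We may assume that $z$ lies in some $E\in M$. Choose $x_i\ne z$ in the block of $E$. Each kernel has at least $0.9sn$ points, so $\bigcup M$ has at most $0.1sn$ points outside $K_i$. Since $0.9sn>0.1sn+n$, for every $j\ne i$ there is a point $x_j\in K_j$ outside $S\cup\bigcup M$. Replacing $E$ by $\{x_0,x_1,\dots,x_t\}$ gives a matching of size $s$ that avoids $S$.

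Hence $m(n,s)\ge|K_1|^{n-1}$. Finally,
\[
\frac{sn-|K_1|}{s}=2\ell+(2\ell+1)\Big(R_0+\frac{R_1}s\Big)=O\big(\sqrt{n/s}\,\log^2n+\log^4n\big).
\]
Since $1-x\ge e^{-2x}$ for $0\le x\le0.1$, we obtain
\[
m(n,s)\ge(sn)^{n-1}\exp\Big(-2\,\frac{sn-|K_1|}s\Big),
\]
and the proof of Theorem \ref{size} is complete.

\section{Remarks}\label{sec4}

Theorem \ref{size} shows exactly when the analogue of the Frankl--Ota--Tokushige conjecture holds. For a sequence $s=s(n)$, there is a constant $\alpha<1$ with $m(n,s)\le(\alpha sn)^n$ for all large $n$ if and only if $\liminf_{n\to\infty}(\log s)/n>0$.

Theorem \ref{weight}(ii) is also close to optimal. Take $\nu$ disjoint copies of the family from Proposition \ref{sharp} with $\lambda=1$. The union has matching number $\nu$ and covering number $\tau=\nu t$, and $c_n$ is multiplicative over disjoint unions. So the exponent in (ii) cannot be increased by more than a factor $O(\sqrt{\log(\tau/\nu)})$.

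We have not closed the polylogarithmic gap between the exponents in Theorem \ref{size}; for $s=1$, the bound \eqref{fwyz} is better than our general lower bound. In Theorem \ref{weight}(i) a factor of at most $O(\sqrt{\log\tau})$ in the exponent remains when $\lambda<\log\tau$. Finally, when $s$ exceeds a suitable exponential function of $n$, the term $(0.99\,sn)^n$ dominates the upper bound, and we have not determined the best constant in place of $0.99$. Some term of order $s^n$ is necessary for fixed $n$, as the complete hypergraph shows.

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, \emph{Ann. of Math.} 194 (2021), 795--815.

\bibitem{EL} P. Erd\H os and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

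\bibitem{Fres} P. Frankl, Resilient hypergraphs with fixed matching number, \emph{Combinatorica} 38 (2018).

\bibitem{F} P. Frankl, A near-exponential improvement of a bound of Erd\H os and Lov\'asz on maximal intersecting families, \emph{Combin. Probab. Comput.} 28 (2019).

\bibitem{FOT} P. Frankl, K. Ota and N. Tokushige, Covers in uniform intersecting families and a counterexample to a conjecture of Lov\'asz, \emph{J. Combin. Theory Ser. A} 74 (1996), 33--42.

\bibitem{FW} P. Frankl and J. Wang, On resilient hypergraphs, preprint, 2025.

\bibitem{FWYZ} P. Frankl, J. Wang, Y. Yang and Y. Zhang, The maximum size of intersecting $k$-graphs with covering number $k$, arXiv:2610.37315.

\bibitem{KZ} A. Kupavskii and D. Zakharov, Spread approximations for forbidden intersections problems, \emph{Adv. Math.} 445 (2024).

\bibitem{Lo} L. Lov\'asz, On the minimax theorems of combinatorics (in Hungarian), \emph{Mat. Lapok} 26 (1975), 209--264.

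\bibitem{Tu} Zs. Tuza, Inequalities for minimal covering sets in set systems of given rank, \emph{Discrete Appl. Math.} 51 (1994), 187--195.

\bibitem{Za} D. Zakharov, On the size of maximal intersecting families, \emph{Combin. Probab. Comput.} 33 (2024), 32--49; arXiv:2010.02541.

\end{thebibliography}

\end{document}
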